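\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Et}{\widetilde{\mathbf{E}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OEE}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dif}{\mathfrak{D}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
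\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{A criterion for canonical Cohen rings of norm fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a strictly APF extension of a $p$-adic field. Cais and Davis attached to it a canonical ring $\A^+_{L/K}$, which lifts the norm field $X_K(L)$ up to an inseparable extension when $L/K$ is $\varphi$-iterate. We enlarge their ring to a canonical, functorial, Frobenius-stable ring $\A_{L/K}$, and prove that it is either the ring of constants or a Cohen ring for $X_K(L)$. The second case occurs if and only if $L/K$ is \emph{asymptotically} $\varphi$-iterate. For the absolute Frobenius, it occurs if and only if the set of $K$-embeddings of $L$ into $\Kbar$ is a one-dimensional $p$-adic manifold on which the Galois group acts by $C^1$ maps. We also prove a converse to the theorem of Cais and Davis for their original ring.
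\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with absolute Galois group $G_K=\Gal(\Kbar/K)$, and let $L/K$ be an infinite, strictly arithmetically profinite (APF) extension with residue field $k$. The theory of Fontaine--Wintenberger \cite{Win} identifies $G_L$ with the absolute Galois group of a local field $X_K(L)$ of characteristic $p$, and identifies $X_K(L)$ with a subfield $\E_{L/K}$ of Fontaine's field $\Et$. To describe $p$-adic representations of $G_L$ by $\varphi$-modules \cite{Fon}, one needs a Cohen ring for $X_K(L)$ together with a lift of Frobenius. Such a pair can always be chosen, but an arbitrary choice has no relation to $L/K$; for instance, it need not carry an action of $\Aut(L/K)$.

Fix a coefficient field $\Q_p\subseteq F\subseteq K$, with uniformizer $\pi$ and residue field $k_F$ of order $q=p^f$. Put
\[
\Lambda:=W(k)\otimes_{W(k_F)}\OO_F,\qquad \At^+:=W(\Et^+)\otimes_{W(k_F)}\OO_F,\qquad \At:=W(\Et)\otimes_{W(k_F)}\OO_F .
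\]
The closest earlier results on natural lifts are the following.
\begin{enumerate}
\item Cais and Davis \cite[Theorem 1.2]{CD} construct a canonical Frobenius-stable subring $\A^+_{L/K}\subseteq\At^+$. They call $L/K$ \emph{$\varphi$-iterate} if it is generated by a backward orbit of a uniformizer of $K$ under a series $P\in X\OO_F\ps{X}$ with $P\equiv X^q \bmod \pi$. For such extensions, $\A^+_{L/K}/\pi$ contains the $q^d$-th power of a uniformizer of $\E_{L/K}$ for some $d$ \cite[Theorem 1.4]{CD}. These extensions are automatically strictly APF \cite{CDL}.
\item Suppose that $L/K$ is Galois and totally ramified, and admits an equivariant lift whose Frobenius is a power series. Berger \cite{BerLift} shows that $L/K$ is then abelian, and Berger \cite{BerIt} and Poyeton \cite{Poy} relate such extensions to relative Lubin--Tate groups.
\item If negative powers of $X$ are allowed, more extensions lift. For odd $p$, Wei \cite{Wei} lifts the norm field of the anticyclotomic $\Z_p$-extension of $\Q_{p^2}$. On the other hand, Yuan \cite{Yuan} shows that for odd $p$ the false Tate curve extension of $\Q_p$ has no equivariant lift. Thus no construction can succeed for every $L/K$.
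\end{enumerate}

In this paper we enlarge the ring of Cais and Davis and determine exactly when the enlarged ring lifts the norm field. We do not assume that $L/K$ is Galois, or that its Galois closure is a $p$-adic Lie extension.

\begin{theorem}\label{MT}
Let $L/K$ be strictly APF. There is a canonical $\Lambda$-subalgebra $\A_{L/K}$ of $\At$, depending only on $L/K$ and $F$, with the following properties.
\begin{enumerate}
\item It is a complete discrete valuation ring with uniformizer $\pi$. It contains $\A^+_{L/K}$, and it is stable under the $q$-power Frobenius $\varphi$ and under $\Aut(L/K)$.
\item Either $\A_{L/K}=\Lambda$, or its residue field is exactly $\E_{L/K}^{1/p^s}$ for some $0\le s<f$. In the second case $x\mapsto x^{p^s}$ identifies the residue field with $X_K(L)$, and we say that $\A_{L/K}$ is a \emph{Cohen ring}.
\item Let $L'/L$ be finite. Then $\A_{L'/K}$ is a Cohen ring if and only if $\A_{L/K}$ is. If they are, and if the wild ramification degree of $L'/L$ is a power of $q$, then $X_K(L)\to X_K(L')$ lifts canonically to a finite \'etale map $\A_{L/K}\to\A_{L'/K}$.
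\end{enumerate}
\end{theorem}

In particular $s=0$ when $q=p$. In general the bound on $s$ is the best possible for a ring containing $\A^+_{L/K}$ (Example \ref{ex:LT}). The ring $\A_{L/K}$ is one member of a canonical chain of rings, and this chain is functorial with no restriction on the wild degree (Theorem \ref{functor}).

Let $\OEE$ be the $\pi$-adic completion of $\Lambda\ps{X}[1/X]$. A \emph{Frobenius series} is an element $P\in\OEE$ with $P\equiv X^q\bmod\pi$. We write $P^{\varphi^{-n}}$ for the result of applying $\varphi^{-n}$ to the coefficients of $P$.

\begin{definition}\label{def:ai}
Let $L/K$ be an infinite algebraic extension with finite residue field $k$. It is \emph{asymptotically $\varphi$-iterate} if there are a Frobenius series $P$, a tower $E_0\subseteq E_1\subseteq\cdots$ of finite extensions of $K$ with union $L$, and uniformizers $\pi_n$ of $E_n$, such that
\[
P^{\varphi^{-n}}(\pi_n)-\pi_{n-1}\longrightarrow 0 .
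\]
The precise meaning is that, whenever $P_N\in\Lambda\ps{X}[1/X]$ is congruent to $P$ modulo $\pi^N$, we have $\liminf_n v(P_N^{\varphi^{-n}}(\pi_n)-\pi_{n-1})\ge N$, where $v(\pi)=1$.
\end{definition}

\begin{theorem}\label{MT-iterate}
Let $L/K$ be an infinite algebraic extension with finite residue field. Then $L/K$ is asymptotically $\varphi$-iterate if and only if it is strictly APF and $\A_{L/K}$ is a Cohen ring.
\end{theorem}

When $F=\Q_p$, so that $\varphi$ lifts the absolute Frobenius, the condition can be stated without reference to power series or to ramification.

\begin{theorem}\label{MT-curve}
Let $F=\Q_p$, and let $L/K$ be an infinite algebraic extension with finite residue field. The following are equivalent.
\begin{enumerate}
\item[(a)] $L/K$ is strictly APF and $\A_{L/K}$ is a Cohen ring.
\item[(b)] $L$ is the union of a tower of finite extensions $E_n/K$ with $[E_{n+1}:E_n]=p$, and for every $N$ there is a finite extension $K'/K$ such that $K'E_{n+N}/K'E_n$ is cyclic for all large $n$.
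\item[(c)] The profinite set $\Hom_K(L,\Kbar)$ is homeomorphic to a compact open subset $U\subset\Q_p$ in such a way that the action of $G_K$ is of class $C^1$. That is, $(g,x,x')\mapsto(gx-gx')/(x-x')$ extends to a continuous function on $G_K\times U\times U$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Lie}
In Theorem \ref{MT-curve}, suppose that the Galois closure of $L/K$ has a $p$-adic Lie group $G$ as Galois group, and let $H$ be the subgroup fixing $L$. Then \textup{(a)} holds if and only if $\dim G-\dim H=1$.
\end{corollary}

For example, let $\rho:G_K\to\mathrm{PGL}_2(\Q_p)$ be any continuous representation for which inertia has open image. The field cut out by the stabilizer of a point of $\mathbf{P}^1(\Q_p)$ then has a canonical Cohen ring. We make no claim about overconvergence of these lifts.

Finally, we determine the exact range of \cite[Theorem 1.4]{CD} for the original ring. Its hypothesis turns out to be nearly necessary, so the enlargement above cannot be avoided. Let $K_1$ be the maximal tamely ramified subextension of $L/K$.

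\begin{theorem}\label{MT-converse}
Let $L/K$ be strictly APF. The following are equivalent.
\begin{enumerate}
\item $\Frac(\A^+_{L/K}/\pi)$ contains $\E_{L/K}^{p^d}$ for some $d$.
\item There are a Frobenius series $P\in\Lambda\ps{X}$ and elements $u_0,u_1,\ldots$ of $\mathfrak m_L$, with $u_0\in K_1$ and $P^{\varphi^{-n}}(u_n)=u_{n-1}$, such that $L=\bigcup K_1(u_n)$ and $u_n$ is a uniformizer of $K_1(u_n)$ for large $n$.
\end{enumerate}
\end{theorem}

Our starting point is Berger's description of the ring of a $\varphi$-iterate extension by the conditions $\theta\varphi^{-n}(x)\in E_n$ \cite[Theorem 4.3]{BerIt}. We require only that the distance from $\theta\varphi^{-n}(x)$ to the $n$-th layer of the tower tend to zero. This condition makes sense on all of $\At$, and it can be tested one power of $\pi$ at a time.

\begin{notation}
Let $\C$ be the completion of $\Kbar$, with $v(\pi)=1$. Let $x\mapsto x^\sharp$ be the usual multiplicative map $\Et\to\C$, put $v(x):=v(x^\sharp)$, and let $\theta:\At^+\to\OO_\C$ be the $\OO_F$-linear Fontaine map. A bar denotes reduction modulo $\pi$. We write $a\equiv_r b$ for $v(a-b)\ge r$. For $0<r\le1$, the map $\sharp$ induces a ring isomorphism between $\Et^+$ and $\OO_\C$ modulo $\equiv_r$. The normalized valuation of a local field $E$ is $v_E$, and $\Dif$ denotes a different.
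\end{notation}

\section{Ramification and norm fields}

Let $L/K$ be strictly APF, with positive upper ramification breaks $b_1<b_2<\cdots$. Its \emph{elementary tower} consists of the fixed fields $K_m$ of the groups $G_K^{b_m}G_L$. Put $d_m:=[K_m:K_1]$, a power of $p$, and $i_m:=\psi_{L/K}(b_m)$. Strictness means that $\inf i_m/d_{m+1}>0$. We collect the standard facts that we need.

\begin{proposition}\label{facts}
\begin{enumerate}
\item Let $E\subset L$ be finite over $K_{m+1}$, with uniformizer $\varpi$, and let $\sigma\in G_{K_m}$. Then $v_E(\sigma\varpi-\varpi)\ge i_m+1$, with equality if and only if $\sigma\notin G_{K_{m+1}}$.
\item If $r=[K_{m+1}:K_m]$, then $(r-1)i_m\le v_{K_{m+1}}(r)$. The ratios $d_{m+1}/d_m$, $i_m/d_m$ and $d_m/i_m$ are bounded.
\item There is a constant $0<c<1/2$ with the following property. If $x\in\E_{L/K}$ corresponds to the norm-compatible family of integers $(\alpha_E)_E$, then
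\[
(x^{1/p^j})^\sharp=\lim_E\alpha_E^{[E:K_1]/p^j}\qquad\text{and}\qquad (x^{1/d_m})^\sharp\equiv_c\alpha_{K_m}.
\]
\item Let $K'/K$ be finite and $L'=K'L$. Apart from finitely many terms, the elementary towers of $L'/K$ and of $L'/K'$ both consist of the fields $K'K_m$. For large $m$ we have $[K'K_m:K_m]=[L':L]$ and $K'K_m\cap L=K_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u>0$, an element $\sigma\in G_{K_1}$ lies in $G_K^uG_E$ if and only if $v_E(\sigma\varpi-\varpi)\ge\psi_{E/K}(u)+1$; see \cite[\S1.1]{Win} and \cite[Appendice]{Del}. Since $G_K^uG_E=G_K^uG_L$ for $u\le b_{m+1}$, this gives (1).

By (1), the different of $K_{m+1}/K_m$ has exponent $(r-1)(i_m+1)$. This is at most $r-1+v_{K_{m+1}}(r)$ \cite[III, \S6]{Ser}. Together with strictness this gives (2), as in \cite{CDL}. Part (3) is \cite[\S4.2]{Win}; see also \cite[\S4]{CD}.

In (4), each of $L/K$, $L'/K$, $L'/K'$ is strictly APF if one of them is \cite[1.2.3]{Win}. For large $u$, the group $G_K^u$ is a ramification subgroup of $G_{K'}$, and $G_K^uG_L\cap G_{K'}=G_K^uG_{L'}$. The degrees $[K'K_m:K_m]$ decrease to $[L':L]$, and the rest follows.
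\end{proof}

Let $T$ be a uniformizer of $\E_{L/K}=k\ls{T}$. Applying (1) and (3) to its component in $K_l$ for large $l$, we get
\begin{equation}\label{depth}
v(\sigma T-T)=(i_m+1)v(T)\qquad\text{for }\sigma\in G_{K_m}\smallsetminus G_{K_{m+1}}.
\end{equation}

\begin{lemma}\label{CDL}
Let $L$ be the union of a tower of finite extensions $E_n/K$. Suppose that for large $n$ the extension $E_{n+1}/E_n$ is totally ramified of a fixed $p$-power degree $q>1$. Suppose also that there is $\epsilon>0$ with $\sigma x\equiv_\epsilon x$ for all large $n$, all $x\in\OO_{E_{n+1}}$ and all $\sigma\in G_{E_n}$. Then $L/K$ is strictly APF.
\end{lemma}

\begin{proof}
By compactness there are norm-compatible uniformizers $\varpi_n$ for large $n$. The minimal polynomial of $\varpi_{n+1}$ over $E_n$ is $\equiv_\epsilon(Y-\varpi_{n+1})^q$. Its coefficients other than the first and last therefore have valuation at least $\min(\epsilon,1)$. A uniform positive bound of this kind, together with bounded degrees, is the criterion of \cite[Theorem 1.1]{CDL}.
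\end{proof}

\section{The ring $\A_{L/K}$}

Let $\cS$ be the Banach algebra of bounded sequences in $\C$ modulo null sequences. Put $v(a):=\liminf v(a_n)$, and let $\cS^\circ$ be the unit ball. Sequences need only be defined for large $n$. The group $G_K$ acts termwise, and $\Phi(a)_n:=a_{n-1}$ defines an automorphism of $\cS$. For a sequence $N_\bullet$ of finite extensions of $K$, put
\[
\mu_{N_\bullet}(a):=\liminf_n\ \sup_{b\in N_n}v(a_n-b).
\]
The elements with $\mu_{N_\bullet}(a)=\infty$ form a closed subalgebra $\cS(N_\bullet)$. They are the classes having a representative with $a_n\in N_n$.

\begin{lemma}\label{Theta}
The map $x\mapsto(\theta\varphi^{-n}(x))_n$ on $\At^+$ extends to a $G_K$-equivariant embedding $\Theta:\At\to\cS^\circ$. It is isometric for the $\pi$-adic valuation and satisfies $\Theta\varphi=\Phi\Theta$. If $x$ is a unit and $(x_n)$ represents $\Theta(x)$, then
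\begin{equation}\label{val}
v(x_n)=v(\bar x)/q^n\qquad\text{for large }n.
\end{equation}
\end{lemma}

\begin{proof}
For $0\ne z\in\Et^+$, the image $((z^{1/q^n})^\sharp)_n$ of $[z]$ is a unit of $\cS^\circ$. If $v(z)>0$, then $\At$ is the $\pi$-adic completion of $\At^+[1/[z]]$, so the map extends. The congruence $\Theta(x)\equiv\Theta([\bar x])\bmod\pi\cS^\circ$ gives (\ref{val}), and hence the isometry.
\end{proof}

Let $a\in\cS^\circ$ satisfy $v(a_n)>0$ and $v(a_n)\to0$. The map $h\mapsto(h^{\varphi^{-n}}(a_n))_n$ on $\Lambda\ps{X}$ sends $X$ to a unit. It therefore extends to a homomorphism $\OEE\to\cS^\circ$, which we write as $h\mapsto h\langle a\rangle$. If $a\in\cS(N_\bullet)$ and $\Lambda\subset N_n$, then $h\langle a\rangle\in\cS(N_\bullet)$. In this notation, Definition \ref{def:ai} says that $a=(\pi_n)$ satisfies $\Phi(a)=P\langle a\rangle$.

Writing $h^{[i]}$ for the divided derivatives, we have Taylor's formula $h\langle a+b\rangle=\sum h^{[i]}\langle a\rangle b^i$ for $b\in\pi\cS^\circ$. Likewise, for $y\in\At$ with $0<v(\bar y)<\infty$, the usual substitution is $h(y)=\sum h^{[i]}([\bar y])(y-[\bar y])^i$. Since $\theta\varphi^{-n}$ is weakly continuous on $\At^+$, comparison of the two formulas gives
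\begin{equation}\label{subst}
\Theta(h(y))=h\langle\Theta(y)\rangle .
\end{equation}
The next argument is that of \cite[Lemme 9.3]{Colmez}.

\begin{lemma}\label{contract}
Let $P$ be a Frobenius series and let $\bar y\in\Et$ satisfy $0<v(\bar y)<\infty$. There is a unique lift $y\in\At$ with $\varphi(y)=P(y)$, and it lies in $\At^+$ if $P\in\Lambda\ps{X}$. Moreover, $\Theta(y)$ is the only solution of $\Phi(a)=P\langle a\rangle$ in $\Theta([\bar y])+\pi\cS^\circ$.
\end{lemma}

\begin{proof}
We have $P'\in\pi\OEE$. By Taylor's formula, $x\mapsto\varphi^{-1}(P(x))$ and $a\mapsto\Phi^{-1}(P\langle a\rangle)$ are thus contractions of $[\bar y]+\pi\At$ and of $\Theta([\bar y])+\pi\cS^\circ$. They are intertwined by $\Theta$. If $P\in\Lambda\ps{X}$, the first preserves $[\bar y]+\pi\At^+$.
\end{proof}

\begin{definition}
Let $L/K$ be strictly APF and let $D\in p^\Z$. For $n\in\Z$, let $M_n=M_n(D)$ be the smallest field $K_m$, $m\ge1$, with $d_m\ge Dq^n$. We define
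\[
\A_{L/K}(D):=\{x\in\At:\ \Theta(x)\in\cS(M_\bullet)\},\qquad \A_{L/K}:=\A_{L/K}(1).
\]
\end{definition}

By Proposition \ref{facts}(2), the ratios $[M_n:K_1]/q^n$ are bounded. The ring of \cite[\S5]{CD} is
\begin{equation}\label{CDring}
\A^+_{L/K}=\{x\in\At^+:\ \theta\varphi^{-n}(x)\in M_n(1)\text{ for all }n\in\Z\}.
\end{equation}
Indeed, Cais and Davis write $x$ as a Frobenius-compatible sequence of Witt vectors over $\OO_\C$, and ask that the $n$-th vector be defined over $M_n(1)$. The ghost components of that vector are the elements $\theta\varphi^{i-n}(x)$ for $i\ge0$.

\begin{proof}[Proof of Theorem \ref{MT}(1)]
By Lemma \ref{Theta}, $\A_{L/K}(D)$ is a closed $\Lambda$-subalgebra of $\At^{G_L}$. It contains $x\in\At$ whenever it contains $\pi x$. By (\ref{val}), it contains the inverse of each of its elements not divisible by $\pi$. So it is a complete discrete valuation ring with uniformizer $\pi$. We have
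\begin{equation}\label{chain}
\A_{L/K}(D)\subseteq\A_{L/K}(pD),\qquad\varphi(\A_{L/K}(qD))=\A_{L/K}(D),
\end{equation}
so it is $\varphi$-stable. Any $g\in G_K$ carries it to $\A_{gL/K}(D)$. Finally, (\ref{CDring}) gives $\A^+_{L/K}\subseteq\A_{L/K}$.
\end{proof}

To study the residue field, we fix $D$ and work to finite precision. For real $r>0$, put
\[
\A_r:=\{x\in\At^{G_L}:\ \mu_{M_\bullet}(\Theta(x))\ge r\}.
\]
This ring is also closed under inverting elements not divisible by $\pi$, so its image $\E_r$ in $\Et$ is a field. Put
\[
D_*:=\liminf_n\,[M_n:K_1]/q^n,\qquad \E_*:=\E_{L/K}^{1/D_*}.
\]
We have $D\le D_*<qD$, because $Dq^n\le d_m<Dq^{n+1}$ implies $M_n\subseteq K_m$.

\begin{lemma}\label{Er}
We have $\E_r=\E_*^{p^{t(r)}}$ for an integer $t(r)\ge0$, nondecreasing in $r$.
\end{lemma}

\begin{proof}
The ring $\OO_{K_m}$ is generated by a uniformizer and Teichm\"uller representatives. So by Proposition \ref{facts}(3), $\sharp$ identifies the images of $k\ps{T^{1/d_m}}$ and $\OO_{K_m}$ modulo $\equiv_c$.

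Let $x\in\E_r$ be integral, and let $0<r'<\min(r,c)$. For large $n$, the element $(x^{1/q^n})^\sharp$ is $\equiv_{r'}$ an element of $\OO_{M_n}$. Hence $x$ is $\equiv_{r'q^n}$ an element of $k\ps{T^{q^n/[M_n:K_1]}}$. Letting $n\to\infty$ through values with $[M_n:K_1]=D_*q^n$, we get $x\in\E_*$. Thus $\E_r\subseteq\E_*$.

Conversely, if $x\in\E_*$ is integral, then $[x]\in\A_c$. Hence $[x]^{p^j}\in\A_r$ for some $j$ depending only on $c$ and $r$. Therefore $\E_*^{p^j}\subseteq\E_r\subseteq\E_*$. Since $[\E_*:\E_*^p]=p$, every such intermediate field has the stated form.
\end{proof}

\begin{proposition}\label{ML}
If $t(r)$ is unbounded, then $\A_{L/K}(D)=\Lambda$. Otherwise the residue field of $\A_{L/K}(D)$ is $\E_*^{p^t}$, where $t=\max_r t(r)$.
\end{proposition}

\begin{proof}
The residue field contains $k$ and lies in $\bigcap\E_r$. This settles the first case. Suppose that $\E_r$ is constant for $r\ge r_0\ge1$. We claim that
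\[
\A_{r_0+j}\subseteq\A_r+\pi^{j+1}\At\qquad\text{for all }j\ge0\text{ and }r\ge r_0+j.
\]
Any $x\in\A_{r_0+j}$ can be written as $x'+\pi z$ with $x'\in\A_r$. If $j\ge1$, then $z\in\A_{r_0+j-1}$, so the claim follows by induction. Starting from any $x_0\in\A_{r_0}$, we can thus choose $x_j\in\A_{r_0+j}$ with $x_{j+1}\equiv x_j\bmod\pi^{j+1}$. The limit lies in every $\A_r$ and has the same reduction as $x_0$.
\end{proof}

By (\ref{chain}), which of the two cases occurs does not depend on $D$. We show in Proposition \ref{exact} that $t=0$ in the second case.

\section{Functoriality}

Let $L'=K'L$ with $K'/K$ finite, and let $K_1'$ be the maximal tamely ramified subextension of $L'/K$. The wild ramification degree of $L'/L$ is $w=[L':L]/[K_1':K_1]$. We mark with a prime the objects attached to $L'/K$ and the index $wD$. By Proposition \ref{facts}(4), we have $[K'K_m:K_1']=wd_m$ for large $m$. Therefore
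\[
M_n'=K'M_n\quad\text{for large }n,\qquad D_*'=wD_*.
\]
The map $X_K(L)\to X_K(L')$ sends $(\alpha_E)$ to the family whose component in $K'K_m$ is $\alpha_{K_m}$ for large $m$. By Proposition \ref{facts}(3), it corresponds to $x\mapsto x^w$ in $\Et$. Identify $X_K(L)$ with $\E_*$ by $x\mapsto x^{1/D_*}$, and likewise for $L'$. The map then becomes an inclusion $\E_*\subseteq\E_*'$. By \cite[\S3]{Win}, this extension is separable of degree $[L':L]$, and it is Galois with group $\Gal(L'/L)$ when $L'/L$ is Galois. The union of the fields $\E_*'$ is a separable closure of $\E_*$.

\begin{theorem}\label{functor}
We have $t'(r)=t(r)$ for all $r$, and $\A_{L/K}(D)\subseteq\A_{L'/K}(wD)$. If either ring is larger than its ring of constants, then so is the other, and the inclusion is finite \'etale of degree $[L':L]$.
\end{theorem}

\begin{proof}
The inclusions $\A_r\subseteq\A_r'$ are clear. By Proposition \ref{ML}, it remains to prove $t'=t$. Comparing both $L$ and $L'$ with a larger field, we may assume that $K'/K$ is Galois.

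The group $G=\Gal(L'/L)$ acts on $\A_r'$. Its trace maps $M_n'$ into $M_n'\cap L=M_n$ for large $n$, and so maps $\A_r'$ into $\A_r$. By Lemma \ref{Er}, $G$ acts faithfully on $\E_r'$, so the trace $\E_r'\to(\E_r')^G$ is surjective. Hence $\E_r=(\E_r')^G=\E_*^{p^{t'(r)}}$.
\end{proof}

If $w=q^b$, then composing with $\varphi^b$ gives a map $\A_{L/K}\to\A_{L'/K}$. Theorem \ref{MT}(3) therefore follows once we know that the residue fields are $\E_*$ and $\E_*'$.

\section{Lifting a uniformizer for asymptotically $\varphi$-iterate extensions}

We first show that the condition in Theorem \ref{MT-iterate} is sufficient.

\begin{proposition}\label{suff}
Let $P$, $E_n$ and $\pi_n$ be as in Definition \ref{def:ai}.
\begin{enumerate}
\item The extension $L/K$ is strictly APF, and there is $j$ with $E_n\subseteq M_{n+j}(1)$ for all $n$.
\item There is $y\in\At$ with $\varphi(y)=P(y)$ and $\Theta(y)=(\pi_n)$. Its reduction is a uniformizer of $\E_{L/K}^{p^e}$ for some $e\in\Z$.
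\end{enumerate}
In particular, $\varphi^j(y)\in\A_{L/K}\smallsetminus\Lambda$.
\end{proposition}

\begin{proof}
We have $v(\pi_n)\to0$, and $\pi_n^q\equiv_{1/2}\pi_{n-1}$ for large $n$. So for large $n$, the extension $E_n/E_{n-1}$ is totally ramified of degree $q$. Moreover $G_{E_{n-1}}$ acts trivially on $\OO_{E_n}$ modulo $\equiv_\epsilon$, where $\epsilon=1/(2q)$. By Lemma \ref{CDL}, $L/K$ is strictly APF.

Let $n$ be large and let $\sigma\in G_{E_{n-1}}\smallsetminus G_{E_n}$. Put $a_l:=v(\sigma\pi_l-\pi_l)$. The bound on the different gives $a_n\le A:=v(q)+1$. Modulo $\pi^{A+2}$, write $P$ as $X^q+\pi X^{-b}Q$ with $Q\in\Lambda\ps{X}$. For $l>n$ we obtain
\[
a_{l-1}\ge\min\bigl(qa_l,\ a_l+1-(b+1)v(\pi_l),\ A+1\bigr).
\]
So $a_l\ge1/4$ implies $a_{l-1}\ge\min(a_l+1/4,A+1)$. It follows that $a_{n+4A}<1/4$. Once $a_l<1/4$, the congruence $\pi_{l+1}^q\equiv_{1/2}\pi_l$ gives $a_{l+1}=a_l/q$. Thus $v_{E_l}(\sigma\pi_l-\pi_l)$ is constant for $l\ge n+4A$, and its value is $O(q^n)$.

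Define $m$ by $\sigma\in G_{K_m}\smallsetminus G_{K_{m+1}}$. Proposition \ref{facts}(1) and (2) give $d_{m+1}=O(q^n)$. Hence $\sigma$ does not fix $M_{n+j}(1)$, for some $j$ independent of $n$ and $\sigma$. In other words, $E_n\subseteq E_{n-1}M_{n+j}(1)$ for large $n$. After increasing $j$, part (1) follows by induction.

Define $\bar y$ by $(\bar y^{1/q^n})^\sharp=\lim_i\pi_{n+i}^{q^i}$. Since $\liminf v(\pi_n^q-\pi_{n-1})\ge1$, we have $(\pi_n)\in\Theta([\bar y])+\pi\cS^\circ$. Lemma \ref{contract} now provides $y$.

Write $[E_n:K_1]=q^n/p^e$ for large $n$, and let $\varpi_n\in E_n$ be the component of $T$. Then $\varpi_{n+1}^q\equiv_\epsilon\varpi_n$, so $(T^{p^e/q^n})^\sharp\equiv_\epsilon\varpi_n$ by Proposition \ref{facts}(3). Since $\varpi_n\in\Lambda\ps{\pi_n}$, the element $T^{p^e}$ is $\equiv_{\epsilon q^n}$ an element of $k\ps{\bar y}$. Therefore $T^{p^e}\in k\ps{\bar y}$. As $v(T^{p^e})=v(\bar y)$, this proves (2).
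\end{proof}

The converse is harder. An element of $\A_{L/K}$ determines elements of $M_n$ only up to small errors, and we must show that they approximate uniformizers.

\begin{proposition}\label{tower}
Let $y\in\A_{L/K}(D)$. Suppose that $\varphi(y)=P(y)$ for a Frobenius series $P$, and that $\bar y=T^{p^e}$ for a uniformizer $T$ of $\E_{L/K}$ and some $e\in\Z$. Then there are an integer $j$ and, for large $n$, a tower of fields $E_n$ with
\[
M_{n-j}\subseteq E_n\subseteq M_n,\qquad[E_{n+1}:E_n]=q,
\]
such that $\Theta(y)$ is represented by uniformizers $y_n$ of $E_n$.
\end{proposition}

\begin{proof}
Throughout, $n$ is large. The ring $V=\{h(y):h\in\OEE\}$ is $\varphi$-stable and has residue field $k\ls{\bar y}$. So $\varphi^{-j}(V)$ is free of rank $q^j$ over $V$, and is generated by $\varphi^{-j}(y)$. Let $h_j\in V[Y]$ be the minimal polynomial of $\varphi^{-j}(y)$, and let $\lambda_j<\infty$ be the $\pi$-adic valuation of $h_j'(\varphi^{-j}y)$.

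Let $y_n\in M_n$ represent $\Theta(y)$. By (\ref{subst}), $\Theta(h_j)$ is represented by monic polynomials $h_{j,n}$ over $K_1(y_n)$. They satisfy
\begin{equation}\label{approxroot}
h_{j,n}(y_{n+j})\to0,\qquad v(h_{j,n}'(y_{n+j}))\to\lambda_j .
\end{equation}

\emph{Step 1: construction of the tower.} If $\sigma\in G_{K_1}$ satisfies $\sigma y_n\equiv_{1/2}y_n$, then $p^ev(\sigma T-T)\ge q^n/2$. By (\ref{depth}) and Proposition \ref{facts}(2), $\sigma$ then fixes $M_{n-j}$, for some $j$ independent of $n$ and $\sigma$. Put $A=\lambda_j+1$, and let $E_n$ be the fixed field of the group
\[
H_n:=\{\sigma\in G_{K_1}:\ \sigma y_n\equiv_Ay_n\}.
\]
Then $M_{n-j}\subseteq E_n\subseteq M_n$.

Any $\sigma\in H_n$ fixes $h_{j,n-j}$, so $h_{j,n-j}(\sigma y_n)\to0$ uniformly in $\sigma$. Taylor's formula gives
\[
v\bigl(h_{j,n-j}(\sigma y_n)-h_{j,n-j}(y_n)\bigr)=v(\sigma y_n-y_n)+\lambda_j+o(1).
\]
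Hence $\sigma y_n-y_n\to0$ uniformly in $\sigma\in H_n$. The degrees $[M_n:E_n]$ are bounded. So replacing $y_n$ by its average over $H_n/G_{M_n}$ changes neither the class of $(y_n)$ nor $H_n$. We may thus assume that $y_n\in E_n$, and we choose the $h_{j,n}$ accordingly.

Since $\Phi\Theta(y)=P\langle\Theta(y)\rangle\in\cS(E_\bullet)$, the distance from $y_{n-1}$ to $E_n$ tends to $0$. Therefore $H_n\subseteq H_{n-1}$. The differences between distinct conjugates of $y_{n+1}$ over $E_n$ have valuation less than $A$. By (\ref{approxroot}), each conjugate is at distance $o(1)$ from a root of $h_{1,n}$. Hence $[E_{n+1}:E_n]\le q$.

The ratios $[E_n:K_1]/q^n$ are thus nonincreasing powers of $p$, and they are at least $Dq^{-j}$. So they stabilize, and $[E_{n+1}:E_n]=q$. The conjugates of $y_{n+1}$ then approximate all the roots of $h_{1,n}$, and we obtain
\begin{equation}\label{sumy}
\sum_{\sigma\ne1}v(\sigma y_{n+1}-y_{n+1})\longrightarrow\lambda_1,
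\end{equation}
where $\sigma$ runs through the $E_n$-embeddings of $E_{n+1}$.

\emph{Step 2: a bound on the different.} Put $e_n=[E_n:K_1]$ and $m_n=[M_n:K_1]$. By (\ref{val}), $v_{E_n}(y_n)=p^ee_n/q^n$ is a constant $p^t$ with $t\ge0$. Suppose for a contradiction that $t\ge1$.

Let $\tau_n\in M_n$ and $\varpi_n=\Nm_{M_n/E_n}\tau_n$ be the components of $T$. For $\sigma\in G_{E_n}\subseteq G_{M_{n-j}}$, Proposition \ref{facts}(3) gives $v(\sigma T-T)\ge cm_{n-j}$. So there is a constant $0<c'<c$ with $\sigma\tau_n\equiv_{c'}\tau_n$ and $\sigma\tau_{n+1}\equiv_{c'}\tau_{n+1}$. Consequently $\varpi_n\equiv_{c'}\tau_n^{m_n/e_n}\equiv_{c'}(T^{1/e_n})^\sharp$. This shows that
\[
y_n\equiv_{c'}\varpi_n^{p^t},\qquad a_\sigma:=v(\sigma\varpi_{n+1}-\varpi_{n+1})\ge c'\quad(\sigma\in G_{E_n}).
\]
Write $y_{n+1}=\varpi_{n+1}^{p^t}+x$. Since $t\ge1$, we have $v(\sigma\varpi_{n+1}^{p^t}-\varpi_{n+1}^{p^t})\ge\min(pa_\sigma,a_\sigma+1)\ge a_\sigma+c'$. Expanding $x$ in powers of $\varpi_{n+1}$ gives $v(\sigma x-x)\ge a_\sigma+c'-v(\varpi_{n+1})$. Put $\delta_n:=v(\Dif_{E_{n+1}/E_n})=\sum_{\sigma\ne1}a_\sigma$. Then (\ref{sumy}) yields
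\begin{equation}\label{delta}
c'\le\delta_n\le\lambda_1-c'+o(1).
\end{equation}

\emph{Step 3: differentiation.} The module $\Omega_{\OO_{E_n}/\OO_{K_1}}$ is free on $d\varpi_n$ over $\OO_{E_n}/\Dif_{E_n/K_1}$. By (\ref{delta}), $v(\Dif_{E_n/K_1})\to\infty$. The maps $d/d\varpi_n$ therefore induce a bounded $F$-linear derivation $\partial$ of $\cS(E_\bullet)$. For $a=\Theta(y)$ it satisfies $\partial(h\langle a\rangle)=h'\langle a\rangle\,\partial a$. This holds termwise for $h\in\Lambda\ps{X}$, and extends to $\OEE$ by localization and continuity.

Write $y_n=g_n(\varpi_n)$ with $g_n\in\OO_{K_1}[X]$ of degree less than $e_n$, and put $\epsilon_n=v(g_n'(\varpi_n))$. The coefficient of $X^{p^t}$ in $g_n$ is a unit, and the nonzero terms of $g_n'(\varpi_n)$ have distinct valuations. Hence $0\le\epsilon_n\le tv(p)+o(1)$.

The element $d\varpi_{n-1}/d\varpi_n$ has valuation $\delta_{n-1}$. The $\pi$-adic valuation of $P'$ is $\lambda_1$, since both numbers are the length of $\Omega_{V/\varphi(V)}$. Applying $\partial$ to $\Phi(a)=P\langle a\rangle$, we find
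\[
\epsilon_{n-1}+\delta_{n-1}=\lambda_1+\epsilon_n+o(1).
\]
By (\ref{delta}), $\epsilon_n\le\epsilon_{n-1}-c'+o(1)$. This contradicts $\epsilon_n\ge0$. So $t=0$.
\end{proof}

\begin{proposition}\label{exact}
Suppose that $\A_{L/K}(D)\ne\Lambda$. Then its residue field is $\E_*$, and $[M_n:K_1]=D_*q^n$ for large $n$. If $y\in\A_{L/K}(D)$ lifts a uniformizer, then $\A_{L/K}(D)=\{h(y):h\in\OEE\}$, and $\Theta(y)$ is represented by uniformizers of the fields $M_n$.
\end{proposition}

\begin{proof}
Let $y$ lift a uniformizer of the residue field found in Proposition \ref{ML}. By (\ref{subst}) and completeness, $\A_{L/K}(D)=V:=\{h(y):h\in\OEE\}$. So $\varphi(y)=P(y)$ for a Frobenius series $P$. Take $E_n$ and $y_n$ as in Proposition \ref{tower}. For large $n$, write $M_n=K_m$. After increasing $j$, we have
\[
E_{n-j}\subseteq K_{m-1}\subset K_m\subseteq E_{n+j}.
\]

Let $h$ be the minimal polynomial of $z=\varphi^{-j}(y)$ over $\varphi^j(V)$. By (\ref{approxroot}), $\Theta(h)$ is represented by monic polynomials over $E_{n-j}$ of degree $q^{2j}$ whose values at $y_{n+j}$ tend to $0$. The first $q^{2j}$ powers of $y_{n+j}$ form an integral basis of $E_{n+j}/E_{n-j}$. So $\Theta(h)$ is also represented by the minimal polynomials of the $y_{n+j}$. Put $g(Y)=h(z+Y)/Y$. Then $\Theta(g)$ is represented by
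\[
g_n(Y)=\prod_{\sigma\ne1}\bigl(Y-(\sigma y_{n+j}-y_{n+j})\bigr),
\]
where $\sigma$ runs through the $E_{n-j}$-embeddings of $E_{n+j}$.

Give $\At[1/\pi]$ the rank two valuation $\pi^\alpha x\mapsto(\alpha,v(\bar x))$, for $x\in\At^\times$, with the lexicographic order. It is henselian, being a composite of henselian valuations. By (\ref{val}), an element of valuation $(\alpha,\beta)$ has $n$-th term of valuation $\alpha+\beta/q^n$. So for large $n$ the Newton polygon of $g_n$ is the image of that of $g$ under $(\alpha,\beta)\mapsto\alpha+\beta/q^n$, and their vertices have the same abscissae.

By Proposition \ref{facts}(1), the numbers $[E_{n+j}:K_m]-1$ and $[E_{n+j}:K_{m-1}]-1$ are abscissae of consecutive vertices. The number $B=[E_{n+j}:K_1]/(Dq^n)$ is independent of $n$, and
\[
[E_{n+j}:K_m]\le B<[E_{n+j}:K_{m-1}].
\]
Hence $b=[E_{n+j}:M_n]$ is independent of $n$.

Factor $g=g^+g^-$ into monic polynomials over $\At$, where $g^+$ has the $b-1$ roots of largest valuation. The description of Newton polygons above applies to $g^+$ and $g^-$ as well. By continuity of roots, $\Theta(g^+)$ is therefore represented by the factor of $g_n$ having the $b-1$ roots of largest valuation. These are the roots with $\sigma\in G_{M_n}$. So $x=(-1)^{b-1}z\,g^+(-z)$ satisfies
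\[
\Theta(x)=(\Nm_{E_{n+j}/M_n}y_{n+j})_n .
\]
Thus $x\in\A_{L/K}(D)$, and $\Theta(x)$ is a sequence of uniformizers of the $M_n$. By (\ref{val}), $[M_n:K_1]/q^n$ is eventually constant and $\bar x$ is a uniformizer of $\E_*$. Hence $t=0$ in Proposition \ref{ML}, and $v(\bar y)=v(\bar x)$. All the assertions follow.
\end{proof}

Taking $D=1$ and $p^s=D_*$, we obtain parts (2) and (3) of Theorem \ref{MT}. The identity $\Phi\Theta(y)=P\langle\Theta(y)\rangle$ shows that $L/K$ is asymptotically $\varphi$-iterate whenever $\A_{L/K}\ne\Lambda$. Together with Proposition \ref{suff}, this proves Theorem \ref{MT-iterate}.

\section{The absolute Frobenius}

In this section $F=\Q_p$, so $q=p$ and $v(p)=1$. We prove Theorem \ref{MT-curve}. In condition (b) we are free to enlarge $K'$. We write $E_n'=K'E_n$. For fixed $K'$ and large $n$, the extension $E'_{n+N}/E'_n$ is totally ramified of degree $p^N$.

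The first lemma adapts the classical study of ramification in $\Z_p$-extensions \cite[\S3.1]{Tate}.

\begin{lemma}\label{cyclicram}
Assume \textup{(b)}, and let $K'$ be suitable for $N=2$. For large $n$ we have $\sigma x/x\equiv_{1/p}1$ for all $x\in(E'_{n+1})^\times$ and $\sigma\in G_{E_n'}$. Moreover, $L/K$ is strictly APF, and after a shift of indices $E_n=M_n(1)$ for large $n$.
\end{lemma}

\begin{proof}
Let $l_n\ge1$ be the ramification break of $E'_{n+1}/E'_n$, and put $e_n=v_{E'_n}(p)$. Let $\chi$ be a character of $(E'_n)^\times$ of order $p^2$ corresponding to $E'_{n+2}$ by local class field theory. Then $\chi^p$ is nontrivial on the $l_n$-th unit group. So the largest upper break $u$ of $E'_{n+2}/E'_n$ is at least $\min(pl_n,l_n+e_n)$. We have $l_{n+1}=l_n+p(u-l_n)>l_n$. For $a_n=l_n/e_{n+1}$ this gives
\[
a_{n+1}\ge a_n/p+\min\bigl((p-1)a_n,1/p\bigr)\ge\min\bigl(\tfrac32a_n,1/p\bigr).
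\]
Hence $a_n\ge1/p$ for large $n$, which is the first assertion. By Lemma \ref{CDL}, $K'L/K$ is strictly APF, and hence so is $L/K$. Since the $l_n$ increase, the $E'_n$ form the elementary tower of $K'L/E'_{n_0}$ for large $n_0$ \cite[1.4.2]{Win}. Now apply Proposition \ref{facts}(4) and intersect with $L$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Take $D=1$ and $E_n=M_n$. Fix $N\ge2$. By Proposition \ref{ML}, it suffices to show that $t(N-1)=0$. Choose $K'/K$ Galois, suitable for $N$, and containing $\mu_{p^N}$. By Theorem \ref{functor}, it suffices to show that $t'(N-1)=0$.

For large $n$, let $Z_n$ be the set of $x\in E_n'$ such that
\[
1\le v_{E_n'}(x)\le p^{N-1}\qquad\text{and}\qquad E_n'(x^{1/p^{N-1}})=E'_{n+N-1}.
\]
By Kummer theory, $Z_n$ is nonempty and compact. Write $E'_{n+N}=E'_n(a^{1/p^N})$ with $a\in E'_n$, and put $b=a^{1/p}\in E'_{n+1}$. Every $x\in Z_{n+1}$ has the form $b^r\gamma^{p^{N-1}}$ with $p\nmid r$ and $\gamma\in E'_{n+1}$. Put $\varepsilon=(-1)^{p-1}$, which is a $p^{N-1}$-th power in $K'$. The norm of $x$ to $E'_n$ is $\varepsilon a^r(\Nm\gamma)^{p^{N-1}}$, and it lies in $Z_n$. By Lemma \ref{cyclicram}, $\gamma^p/\Nm\gamma\equiv_{1/p}1$. Therefore
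\[
\frac{x^p}{\varepsilon\Nm x}=\left(\frac{\gamma^p}{\Nm\gamma}\right)^{p^{N-1}}\equiv_{N-1}1 .
\]

By compactness there is a norm-compatible sequence $x_n\in Z_n$. It defines an element of $X_K(K'L)$ which is not a $p$-th power, because no $x_n$ is. Let $z$ be the corresponding element of $\E_*'$. The elements $a_n=\varepsilon x_n$ satisfy $a_{n+1}^p\equiv_{N-1}a_n$. By Proposition \ref{facts}(3),
\[
(z^{1/p^n})^\sharp=\lim_ia_{n+i}^{p^i}\equiv_{N-1}a_n\in M'_n.
\]
Thus $[z]\in\A'_{N-1}$. Since $z\notin(\E'_*)^p$, we get $t'(N-1)=0$.
\end{proof}

Now assume (a). Let $\A^{\mathrm{ur}}$ be the union of the finite \'etale extensions $\A_{L'/K}(w)$ of $\A_{L/K}$. It is $\varphi$-stable, and its residue field $\kappa$ is a separable closure of $\E_{L/K}$. The next lemma is a form of the existence of multiplicative parameters for ordinary Frobenius lifts; compare \cite[Chapter III, \S1]{Moc}. We give a proof that includes $p=2$.

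\begin{lemma}\label{mult}
For every $r\ge2$ there is a unit $a\in\A^{\mathrm{ur}}$ with $\bar a\notin\kappa^p$ and $\varphi(a)\equiv a^p\bmod p^r$.
\end{lemma}

\begin{proof}
For a unit $b$, write $\varphi(b)/b^p=1+p\lambda(b)$. Then $b\mapsto\bar\lambda(b)$ is a homomorphism to $\kappa$. We claim that every $u\in\kappa$ equals $\bar\lambda(b)$ for some $b$ with $\bar b\notin\kappa^p$.

Take $y$ as in Proposition \ref{exact}, and write $\varphi(y)=y^p+p\delta$. The derivation $\partial=d/dy$ extends uniquely to $\A^{\mathrm{ur}}$. It satisfies $\partial\varphi(b)=p\zeta\varphi(\partial b)$, where $\zeta=y^{p-1}+\partial\delta$. Logarithmic differentiation gives
\[
\partial\bar\lambda(b)=\bar\zeta\ell^p-\ell,\qquad\ell=\partial\bar b/\bar b .
\]
The Cartier operator sends $\bar\zeta\ell^p\,d\bar y$ to $\ell\,d\bar y$ for every $\ell\in\kappa$. In particular $\bar\zeta\ne0$. So the separable equation $\bar\zeta\ell^p-\ell=\partial u$ has a solution $\ell\ne0$ in $\kappa$. Applying the Cartier operator to this equation shows that it fixes $\ell\,d\bar y$. By the theorem of Jacobson and Cartier \cite[\S9.2]{GS}, such a form is logarithmic. Thus $\ell=\partial\bar b/\bar b$ for some unit $b$, and $\bar b\notin\kappa^p$. Then $\bar\lambda(b)-u=\bar\gamma^p$ for some $\gamma$. Since $\bar\lambda(1-p\gamma)=-\bar\gamma^p$, the element $b(1-p\gamma)$ proves the claim.

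Taking $u=0$ gives the lemma for $r=2$. Suppose that $\varphi(a)/a^p=1+p^ru$ with $r\ge2$. Replacing $a$ by $ab^{p^{r-1}}$ adds $\bar\lambda(b)$ to $\bar u$ if $p$ is odd, and adds $\bar\lambda(b)+\bar\lambda(b)^2$ if $p=2$. Since $\kappa$ is separably closed, in both cases we can make $\bar u$ vanish.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
We take $E_n=M_n(1)$ for large $n$. The steps have degree $p$ by Proposition \ref{exact}. Given $N$, choose $a$ as in Lemma \ref{mult} with $r=N+3$. Choose $K'$ containing $\mu_{p^N}$ such that $a\in\A_{L'/K}(w)$, where $L'=K'L$.

Apply Proposition \ref{exact} to this ring. We get $a=h(y)$, where $\Theta(y)$ is a sequence of uniformizers $y_n$ of $E'_n$, and $h'\not\equiv0\bmod p$. Changing $a$ modulo $p^r$, we may assume that $h$ has only finitely many negative powers. Put $a_n=h^{\varphi^{-n}}(y_n)\in E'_n$.

For large $n$ we have $a_{n+1}^p/a_n\equiv_{N+2}1$, and hence $a_{n+N}^{p^N}/a_n\equiv_{N+2}1$. So there is $b\in E'_{n+N}$ with $b^{p^N}=a_n$ and $b/a_{n+N}\equiv_21$.

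Let $\sigma\in G_{E'_n}$ be nontrivial on $E'_{n+N}$, and put $\eta=v(\sigma y_{n+N}-y_{n+N})$. By Proposition \ref{facts}(1) and (2), $\eta$ is bounded below by a positive constant independent of $n$, and $\eta\le1/(p-1)+o(1)$. Since $h'\not\equiv0\bmod p$, Taylor's formula gives
\[
v(\sigma a_{n+N}-a_{n+N})=\eta+o(1)<3/2.
\]
Hence $\sigma b\ne b$. It follows that $E'_{n+N}=E'_n(b)$, which is cyclic over $E'_n$.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(b)}]
We may assume that the inclusion $L\subset\Kbar$ corresponds to $0\in U$. Let $\Delta(g,x,x')$ be the extended difference quotient. By the chain rule, $g\mapsto\Delta(g,0,0)$ is a continuous character of the compact group $G_L$, so its values are units.

The compact sets $H_n=\{g\in G_K:g(0)\in p^n\Z_p\}$ decrease to $G_L$. So for large $n$, the function $\Delta$ takes unit values on $H_n\times p^n\Z_p\times p^n\Z_p$. Thus $H_n$ is the stabilizer of the ball $p^n\Z_p$, on which it acts transitively by isometries. Let $E_n$ be its fixed field. Then $[E_{n+1}:E_n]=p$ and $\bigcup E_n=L$.

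Since $\Delta(1,x,x')=1$, there is a finite extension $K'/K$ with $\Delta\equiv1\bmod p^N$ on $G_{K'}\times U\times U$. Then $g\mapsto g(0)$ is a homomorphism $G_{E'_n}\to p^n\Z_p/p^{n+N}\Z_p$ with kernel $G_{E'_{n+N}}$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
Put $S_n=\Hom_K(E_n,\Kbar)$. For $x\in S_n$, let $S_{x,N}\subseteq S_{n+N}$ be the fibre over $x$. Choose increasing finite Galois extensions $K^{(N)}/K$ and increasing integers $n(N)$ with the following property: for $n\ge n(N)$ and $x\in S_n$, the stabilizer of $x$ in $G_{K^{(N)}}$ acts on $S_{x,N}$ through a simply transitive cyclic group.

Call a bijection from $S_{x,N}$ to a coset of $p^n\Z_p/p^{n+N}\Z_p$ in $\Q_p/p^{n+N}\Z_p$ \emph{affine} if it turns this group into the group of translations. An affine bijection induces one on $S_{x',N'}$ whenever $x'\in S_{n'}$ lies over $x$ and $n'+N'\le n+N$. Indeed, the translations are contained in the cyclic group attached to $(x',N')$, and the two groups have the same order. Also, every affine bijection on $S_{x,N-1}$ lifts to one on $S_{x,N}$, because units of $\Z/p^{N-1}$ lift to $\Z/p^N$.

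Put $n(0)=n(1)$. For $m\ge n(0)$, let $N(m)$ be the largest $N$ with $n(N)+N\le m$. Then $N(m)\to\infty$ and $N(m+1)\le N(m)+1$. Start from any injection $S_{n(0)}\to\Q_p/p^{n(0)}\Z_p$. By the two properties above, we can lift it inductively to compatible injections $S_m\to\Q_p/p^m\Z_p$ that are affine on $S_{x,N(m)}$ for every $x\in S_{m-N(m)}$. Their limit identifies $\Hom_K(L,\Kbar)$ with a compact open set $U\subset\Q_p$.

Fix $N$. There is $n_0$ such that the coordinate is affine on $S_{x,N}$ for all $x\in S_n$ with $n\ge n_0$. Every $g\in G_K$ normalizes $G_{K^{(N)}}$, and so conjugates translations to translations. Hence, for each ball $B\subseteq U$ of radius $p^{-n}$ with $n\ge n_0$, there is $\alpha(g,B)\in(\Z/p^N)^\times$, locally constant in $g$, such that
\[
gx-gx'\equiv\alpha(g,B)(x-x')\bmod p^{n+N}\qquad(x,x'\in B).
\]
If $B'\subset B$ has radius $p^{-n-1}$, this gives $\alpha(g,B')\equiv\alpha(g,B)\bmod p^{N-1}$. By induction, the same congruence holds for all balls $B'\subseteq B$. Taking for $B'$ the smallest ball containing two distinct points $x,x'\in B$, we get
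\[
(gx-gx')/(x-x')\equiv\alpha(g,B)\bmod p^{N-1}.
\]
As $N$ is arbitrary, the difference quotient extends continuously to the diagonal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lie}]
The group $G$ acts analytically on the compact manifold $G/H$. If this manifold has dimension one, it is a finite disjoint union of balls in $\Q_p$, and (c) holds.

Conversely, assume (b) and take $N=2$. For large $n$, if $g\in G_{E'_n}\smallsetminus G_{E'_{n+1}}$, then $g^p\in G_{E'_{n+1}}\smallsetminus G_{E'_{n+2}}$. By induction, the powers of $g$ act transitively on $G_{E'_n}/G_{E'_{n+i}}$ for every $i$. So a procyclic subgroup of $G$ has an open orbit in the infinite set $G/H$. This forces $\dim G/H=1$.
\end{proof}

\section{The ring $\A^+_{L/K}$ and examples}

We return to a general coefficient field $F$. The proof of Theorem \ref{MT-converse} uses Coleman's norm operator \cite{Coleman}, which was applied to iterated extensions in \cite[\S3]{BerIt}.

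\begin{proof}[Proof of Theorem \ref{MT-converse}]
Assume (2), and take $y$ and $j$ as in Proposition \ref{suff}. By Lemma \ref{contract}, $y\in\At^+$. The sequences $\theta\varphi^{-n}(y)$ and $u_n$ satisfy the same recursion, and their difference tends to $0$. Since $P$ does not increase distances, they are equal. Also $\theta\varphi^{-n}(y)\in K_1$ for $n\le0$. So $\varphi^j(\Lambda\ps{y})\subseteq\A^+_{L/K}$ by (\ref{CDring}), and (1) holds.

Now assume (1), and put $R=\A^+_{L/K}$. We first find the normalization of $R$. The ring $R$ is $\varphi$-stable and $\pi$-adically complete, and $R\cap\pi\At=\pi R$. By Theorem \ref{MT} and (1), we have $\Frac(R/\pi)=k\ls{\bar u}$, where $\bar u=T^{p^e}$ for some $e\in\Z$.

Choose $a\in R$ with $0<v(\bar a)<\infty$. Then $\Lambda\ps{a}\subseteq R$ by (\ref{CDring}). Reduction modulo $\pi$ shows that $R$ is free of rank $v(\bar a)/v(\bar u)$ over $\Lambda\ps{a}$. So $R$ is a complete noetherian local domain of dimension two. Applying the same argument to $\varphi(a)$, we see that $R$ is finite over $\varphi(R)$ and that $[\Frac R:\varphi(\Frac R)]=q$.

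Let $R'$ be the normalization of $R$, which is finite over $R$. The localization $R_{(\pi)}$ is a discrete valuation ring; let $V\subseteq\A_{L/K}$ be its completion. Every height one prime of $R'$ containing $\pi$ lies over $\pi R$, so there is only one. Hence $R'\cap\pi V=\pi R'$, and $R'$ is closed in $V$. The ring $R'/\pi$ is an order in $k\ps{\bar u}$, so it contains $\bar u^m$ for all large $m$.

Let $\mathcal N=\varphi^{-1}\circ\Nm_{V/\varphi(V)}$. The first $q$ powers of a lift of $\bar u$ to $R_{(\pi)}$ form a basis of $V$ over $\varphi(V)$, and also of $\Frac R$ over $\varphi(\Frac R)$. Hence $\mathcal N(R')\subseteq R'$. Since the residue extension of $V/\varphi(V)$ is purely inseparable of degree $q$, we have
\[
\mathcal Nx\equiv x\bmod\pi,\qquad\mathcal N(1+\pi^iV)\subseteq1+\pi^{i+1}V\quad(i\ge1).
\]
So for $x\in V^\times$, the limit $\lim_i\mathcal N^ix$ exists, lifts $\bar x$, depends only on $\bar x$, and is multiplicative in $\bar x$. Let $u$ be the resulting lift of $\bar u$. Then $u^m\in R'$ for all large $m$, and so $u\in R'$ by normality. It follows that $R'=\Lambda\ps{u}$. Thus $\varphi(u)=P(u)$ for a Frobenius series $P\in\Lambda\ps{X}$, and $u\in\At^+$ by Lemma \ref{contract}.

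Put $u_n=\theta\varphi^{-n}(u)$ for $n\in\Z$, so that $P^{\varphi^{-n}}(u_n)=u_{n-1}$. Choose $0\ne h\in\Lambda\ps{X}$ such that $h(u)$ and $uh(u)$ lie in $R$. Then $u_n\in M_n(1)$ unless $h^{\varphi^{-n}}(u_n)=0$. The series $h^{\varphi^{-n}}$ have finitely many zeros in all, so $u_n\in M_n(1)$ for large $n$. In particular, every $u_n$ lies in $L$.

Next, some $u_n$ lies in $K_1$. Otherwise the $u_n$ with $n\le0$ all belong to the finite set of zeros. But $P$ strictly decreases distances on $\mathfrak m_\C$. So the finite numbers $\min_{\sigma\in G_{K_1}}v(\sigma u_n-u_n)$ increase strictly as $n$ decreases, which is impossible.

Finally, apply Proposition \ref{tower} to $u$, with $D=1$. We have $u_{n-j}=Q_n(u_n)$, where $Q_n$ runs through finitely many nonconstant series in $\Lambda\ps{X}$. So $v(Q_n'(u_n))$ is bounded for large $n$. For $\sigma\in G_{E_n}\subseteq G_{M_{n-j}}$ we have $Q_n(\sigma u_n)=Q_n(u_n)$, while $\sigma u_n-u_n\to0$ uniformly in $\sigma$. Taylor's formula forces $\sigma u_n=u_n$ for large $n$. Hence $u_n$ is a uniformizer of $E_n$, and $E_n=K_1(u_n)$. Shifting the indices by a suitable multiple of the order of $\varphi$ on $\Lambda$ gives (2).
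\end{proof}

We end with three examples. The first shows that the new ring gives more even when one asks for a lift of the valuation ring inside $\At^+$.

\begin{example}
Let $F=K=\Q_p$. Put $\pi_0=p$ and $\pi_{n+1}^p=\pi_n(1+p^{n+1}\pi_n)$, and let $L$ be the union of the fields $E_n=\Q_p(\pi_0,\ldots,\pi_n)$. This extension is asymptotically $\varphi$-iterate with $P=X^p$. The break of $E_{n+1}/E_n$ is $p^{n+1}/(p-1)$, so $E_n=M_n(1)$. With $y$ as in Proposition \ref{suff}, Proposition \ref{exact} gives $\A_{L/K}\cap\At^+=\Z_p\ps{y}$. This ring lifts the whole valuation ring of $X_K(L)$.

On the other hand, $\theta(y)$ is the limit of the elements $z_n=\pi_n^{p^n}\in E_{n-1}$, and
\[
v(\theta(y)/z_n-1)=2n+1+p^{-n}\notin v(E_{n-1}^\times)\qquad(n\ge1).
\]
So $\theta(y)\notin L$. Since it is fixed by $G_L$, it is transcendental over $\Q_p$. By Weierstrass preparation, $h(\theta(y))\notin\Q_p$ for every nonconstant $h\in\Z_p\ps{X}$. Therefore $\A^+_{L/K}=\Z_p$.
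\end{example}

\begin{example}\label{ex:LT}
Let $F_n=F(\lambda_n)$ be the Lubin--Tate tower of $F$, where $[\pi](\lambda_{n+1})=\lambda_n$ and $\lambda_0=0\ne\lambda_1$. It is the elementary tower of $L=F_\infty$ over $F$. By Propositions \ref{suff} and \ref{exact}, $\A_{L/F}$ is the usual ring with Frobenius $[\pi]$. By Theorem \ref{functor}, the canonical rings of the finite extensions of $L$ recover all its finite \'etale extensions.

Now let $0<s<f$, and choose $F_1\subset K\subset F_2$ with $[F_2:K]=p^s$. Then $M_n(1)=F_{n+2}$ for $n\ge1$, so the residue field of $\A_{L/K}$ is $\E_{L/K}^{1/p^s}$. Let $u\in\At^+$ satisfy $\varphi(u)=[\pi](u)$ and $\theta\varphi^{-n}(u)=\lambda_{n+2}$. By (\ref{CDring}), $u\varphi^2(u)$ lies in $\A^+_{L/K}$. Its reduction $\bar u^{q^2+1}$ does not lie in $\E_{L/K}^{1/p^{s-1}}$. So the twist in Theorem \ref{MT}(2) is forced on any ring containing (\ref{CDring}). For $q\ne p$, the inclusion in \cite[Theorem 1.2(3)]{CD} should be read up to this twist.
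\end{example}

\begin{example}
Theorem \ref{MT-curve} has no analogue for $F\ne\Q_p$: the permutation group induced by $G_K$ on $\Hom_K(L,\Kbar)$ does not then decide whether $\A_{L/K}$ is a Cohen ring.

Choose $F'$ of the same degree $d$ over $\Q_p$ as $F$, with uniformizer $\pi'$ and residue cardinality $q'\ne q$. For $K\supseteq FF'$ large enough, the Lubin--Tate extensions $KF_\infty/K$ and $KF'_\infty/K$ are both Galois with group $\Z_p^d$. The first has a canonical Cohen ring, by Theorems \ref{MT}(3) and \ref{MT-iterate}. Suppose that the second has one too.

Its elementary tower is eventually $(KF'_m)$, with steps of degree $q'$. The valuations of their differents tend to $v(\pi')$, because $\Dif_{F'_{m+1}/F'_m}=(\pi')$ and $v(\Dif_{KF'_m/F'_m})\to0$ \cite[\S2]{CG}. By Proposition \ref{exact}, $q$ is a power of $q'$. Hence $q'<q$, and so $v(\pi')<1$.

Choose $D$ with $D=D_*$. Then $M_n(q'D)/M_n(D)$ is one step of the elementary tower for large $n$. Take $y\in\A_{L/K}(D)$ and $z\in\A_{L/K}(q'D)$, for $L=KF'_\infty$, lifting uniformizers with $\bar y=\bar z^{q'}$. They give uniformizers $y_n$ and $z_n$ of the two fields with $v(z_n^{q'}-y_n)\ge1-o(1)$. So the minimal polynomial of $z_n$ over $M_n(D)$ agrees with $Y^{q'}-y_n$ to precision $1-o(1)$. The different then has valuation at least $1-o(1)$, contradicting $v(\pi')<1$.
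\end{example}

\end{document}
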